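\documentclass{appolb}
\usepackage{amsmath}

\begin{document}

\title{Bounds on the $\bar q q$ content of $f_0(1500)$ and $f_0(1710)$
in an $N_f=3$ Sigma Model with Vectors and Axial-Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The isoscalar scalar mesons are studied at tree level in the Extended Linear
Sigma Model (eLSM), with an arbitrary chirally invariant potential and any
number of glueball fields. We show that the $\bar nn$ and $\bar ss$ components
of each state follow in closed form from its own $\pi\pi$, $K\bar K$ and
$a_1\pi$ amplitudes. This yields an optimal bound on the $\bar qq$ fraction of
a resonance in terms of its width. With the couplings of the standard global
fit, the fraction is at most 33\% for $f_0(1710)$ and 27\% for $f_0(1500)$.
Both stay below 48\% in a stated region around that fit. Hence neither
resonance is the $\bar ss$ state. Moreover, no potential allows both to arise
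from two quarkonia and one glueball: in this class of models, four isoscalar
fields are necessary and sufficient. We also explain why the published
three-state fit of the eLSM is not a counterexample.
\end{abstract}

\PACS{12.39.Fe, 12.39.Mk, 13.25.Jx, 14.40.Be}

\section{Introduction}

Three isoscalar resonances, $f_0(1370)$, $f_0(1500)$ and $f_0(1710)$
\cite{PDG}, compete for the places of the scalar quarkonia
$\bar nn=(\bar uu+\bar dd)/\sqrt2$ and $\bar ss$. The surplus is commonly
attributed to mixing with a glueball \cite{Mixing}, and lattice results on
radiative $J/\psi$ decay favour a large gluonic part in $f_0(1710)$
\cite{Gui}. In the Extended Linear Sigma Model (eLSM) the question has so far
been addressed by fits. Parganlija \cite{P2011} found $f_0(1370)$ to be 95\%
$\bar nn$ and $f_0(1710)$ to be 95\% $\bar ss$, using masses and two-pion
widths. The global fit of Ref.\ \cite{PKWGR} then fixed the couplings without
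isoscalar scalar input; it gave a large two-kaon width for the unmixed
$\bar ss$ state. Janowski, Giacosa and Rischke \cite{JGR} kept those couplings,
included a dilaton and fitted five more parameters. They reported $f_0(1500)$
as 88\% $\bar ss$ and $f_0(1710)$ as 86\% glueball. This is the eLSM result
quoted in current reviews \cite{Review,CM}.

In this paper, we replace the fit of the isoscalar sector by an exact
tree-level solution. It holds for every potential and any number of glueballs,
and it needs no data on $f_0(1370)$. We find that $f_0(1710)$ cannot be mostly
$\bar qq$ in any of these models. We also exclude the $\bar ss$ assignments of
both Ref.\ \cite{P2011} and Ref.\ \cite{JGR}, and the three-state scheme
itself. The idea that chiral symmetry fixes three-point couplings for an
arbitrary potential goes back to work on models without vectors by Schechter
and Ueda \cite{SU}. With vectors, each state has one more unknown coupling,
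which we eliminate by means of the $a_1\pi$ channel.

Section 2 defines the model. Section 3 contains the amplitudes, the bounds and
the comparison with Ref.\ \cite{JGR}, and Sec.\ 4 gives our conclusions.

\section{The Model}

We consider the Lagrangian
\begin{align}
\mathcal L={}&\tfrac12\sum_{k=1}^{N}(\partial_\mu G_k)^2
+\mathrm{Tr}[(D_\mu\Phi)^\dagger D^\mu\Phi]-\mathcal V(\Phi,G)
+\mathrm{Tr}[H(\Phi+\Phi^\dagger)]\nonumber\\
&-\tfrac12\mathrm{Tr}[E(\Phi^\dagger\Phi+\Phi\Phi^\dagger)]
+\mathrm{Tr}\{[\tfrac12W(\Phi,G)+\Delta](L_\mu^2+R_\mu^2)\}\nonumber\\
&+h_2\mathrm{Tr}(|L_\mu\Phi|^2+|\Phi R_\mu|^2)
+2h_3\mathrm{Tr}(L_\mu\Phi R^\mu\Phi^\dagger)+\mathcal L_{LR}.
\label{L}
\end{align}
Here $\Phi=\sum_{a=0}^8(S_a+iP_a)T_a$ contains the scalars and pseudoscalars,
with $\mathrm{Tr}(T_aT_b)=\delta_{ab}/2$. The matrices $L^\mu=V^\mu+A^\mu$ and
$R^\mu=V^\mu-A^\mu$ contain the vectors and axial-vectors, and
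$D^\mu\Phi=\partial^\mu\Phi-ig_1(L^\mu\Phi-\Phi R^\mu)$. The term
$\mathcal L_{LR}$ collects the kinetic terms and self-interactions of $L^\mu$
and $R^\mu$. Quark masses enter through $H=\mathrm{diag}(H_u,H_u,H_s)$,
$\Delta=\mathrm{diag}(0,0,\delta_S)$ and $E=\mathrm{diag}(0,0,\epsilon)$.

The $G_k$ are chirally singlet scalars, such as glueballs. The functions
$\mathcal V$ and $W$ contain no derivatives and are invariant under
$SU(3)_L\times SU(3)_R$, $P$ and $C$. Otherwise they are \emph{arbitrary}; in
particular, $\mathcal V$ includes the anomaly term and the dilaton potential.
The glueball-free model of Refs.\ \cite{P2011,PKWGR} has $N=0$ and
$\epsilon=0$. Reference \cite{JGR} has $N=1$ and
$W=m_1^2G^2/G_0^2+h_1\mathrm{Tr}(\Phi^\dagger\Phi)$; we have written its $E$
term in parity-symmetric form.

The fields $\sigma_N\equiv\bar nn$ and $\sigma_S\equiv\bar ss$ enter $\Phi$ as
\begin{equation}
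\Sigma=\tfrac12\mathrm{diag}(v_u,v_u,v_s),\qquad
v_u=\sigma_N,\qquad v_s=\sqrt2\,\sigma_S ,
\end{equation}
and have vacuum values $\phi_N$ and $\phi_S$. The $N+2$ mass eigenstates are
orthonormal vectors in the space $(\sigma_N,\sigma_S,G_1,\dots,G_N)$. We call
the first two components of an eigenstate $n$ and $s$, so that its $\bar qq$
fraction is $q=n^2+s^2$. Orthogonality of the mixing matrix gives
\begin{equation}
\sum_i n_i^2=\sum_i s_i^2=1,\qquad \sum_i n_is_i=0 .
\label{sum}
\end{equation}

On-shell amplitudes do not depend on the choice of field coordinates
\cite{CWZ}. For one real pion or kaon field and its axial-vector partner we may
therefore set
\begin{equation}
\Phi=\xi\Sigma\xi,\qquad \xi=e^{i\theta T},\qquad L^\mu=-R^\mu=a^\mu T,
\end{equation}
with $T=T_1$ for $P=\pi$ and $T=T_4$ for $P=K$. Then $\mathcal V$ and $W$ do
not depend on $\theta$. Since $\xi$ commutes with $T$,
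\[
D_\mu\Phi=\xi\,[\partial_\mu\Sigma
+i(\partial_\mu\theta-g_1a_\mu)\{T,\Sigma\}]\,\xi,\qquad
\{T,\Sigma\}=v_PT,
\]
where $v_\pi=v_u$ and $v_K=(v_u+v_s)/2$. Apart from the kinetic term of
$a_\mu$, the terms of second order in $\theta$ and $a_\mu$ are
\begin{equation}
\mathcal L_P=\tfrac12v_P^2(\partial_\mu\theta-g_1a_\mu)^2
+\tfrac12\mu_P^2a_\mu^2-\tfrac12U_P\theta^2 .
\label{LP}
\end{equation}
Evaluating the traces in Eq.\ (\ref{L}), we obtain
\begin{align}
\mu_\pi^2&=W+\tfrac12(h_2-h_3)v_u^2,\nonumber\\
\mu_K^2&=W+\delta_S+\tfrac14h_2(v_u^2+v_s^2)-\tfrac12h_3v_uv_s,\label{mu}\\
U_\pi&=2H_uv_u,\qquad
U_K=v_K[H_s+H_u-\tfrac14\epsilon(v_s-v_u)].\nonumber
\end{align}
These expressions hold for arbitrary values of the isoscalar fields. From now
on, the same symbols denote their vacuum values.

The axial-vector ($a_1$ or $K_1$) has the squared mass
$m_A^2=\mu_P^2+g_1^2v_P^2$. We define $y_P\equiv Z_P^{-2}=\mu_P^2/m_A^2$. The
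shift
\begin{equation}
a_\mu\to a_\mu+(1-y_P)\,\partial_\mu\theta/g_1
\label{shift}
\end{equation}
removes the mixing of $a_\mu$ and $\theta$. The normalised pseudoscalar is
$P=f_P\theta$, with $f_P^2=y_Pv_P^2$ and $U_P=f_P^2m_P^2$.

The parameter $\epsilon$ is not free. Repeating the calculation with
$\Phi=\xi\Sigma\xi^\dagger$, $L^\mu=R^\mu$ and $T=T_5$ gives Eq.\ (\ref{LP})
for the scalar kaon $K_0^\star$. Now $v_0=(v_s-v_u)/2$ replaces $v_P$,
$U_0=v_0[H_s-H_u-\epsilon(v_s+v_u)/4]$ and
$y_0=1-g_1^2v_0^2/m_{K^\star}^2$. Eliminating $H_u$ and $H_s$ yields
\begin{equation}
\tfrac12\epsilon\,v_u=y_Kv_Km_K^2-y_\pi v_um_\pi^2-y_0v_0m_{K_0^\star}^2
\label{eps}
\end{equation}
for every potential. For $\epsilon=0$ this is the Glashow--Weinberg relation
\cite{GW}.

\section{Decays and Quark Content of the Sigma Mesons}

\subsection{Decay widths}

Let $\sigma$ be an eigenstate of mass $M>m_{a_1}+m_\pi$. Let $\delta$ denote
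the derivative along its eigenvector at the vacuum, so that $\delta v_u=n$ and
$\delta v_s=\sqrt2s$. The glueball components enter Eq.\ (\ref{LP}) only
through the single number $w\equiv\delta W$. After the shift (\ref{shift}), the
$\sigma PP$ and $\sigma aP$ vertices are
\begin{equation}
\sigma\Big[\Big(y_P\frac{\delta v_P}{v_P}+c_P\,\delta\mu_P^2\Big)
(\partial_\mu P)^2-\frac{m_P^2}{2}\frac{\delta U_P}{U_P}P^2
-2g_1f_PD_P\,a^\mu\partial_\mu P\Big],
\end{equation}
where
\[
c_P=\frac{1-y_P}{2\mu_P^2},\qquad
D_P=\frac{\delta v_P}{v_P}-\frac{\delta\mu_P^2}{2\mu_P^2}.
\]

We denote the decay momenta for $\pi\pi$, $K\bar K$ and $a_1\pi$ by $k_\pi$,
$k_K$ and $k_a$. In $\sigma\to PP$ we have $2p_1\cdot p_2=M^2-2m_P^2$, and each
of the three real pion or four real kaon fields contributes
$k_P|\mathcal M|^2/(16\pi M^2)$ to the width. In $\sigma\to a_1\pi$ there are
three charge states, and the polarisation sum is $M^2k_a^2/m_{a_1}^2$. Hence
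$\Gamma_{\pi\pi}=x_\pi^2$, $\Gamma_{KK}=x_K^2$ and $\Gamma_{a_1\pi}=x_a^2$,
with the real amplitudes
\begin{align}
x_\pi&=N_\pi\,[b_\pi n+c_\pi\delta\mu_\pi^2],\label{xpi}\\
x_K&=N_K\,[\tfrac12b_K(n+\sqrt2s)+c_K\delta\mu_K^2-e(\sqrt2s-n)],\label{xK}\\
x_a&=[3y_\pi(1-y_\pi)k_a^3/(2\pi)]^{1/2}D_\pi .\label{xa}
\end{align}
The coefficients are
\begin{gather*}
t_P=\frac{m_P^2}{M^2-2m_P^2},\qquad b_P=\frac{y_P+t_P}{v_P},\qquad
e=\frac{\epsilon}{4y_Kv_K(M^2-2m_K^2)},\\
N_\pi=(M^2-2m_\pi^2)\sqrt{\frac{3k_\pi}{16\pi M^2}},\qquad
N_K=(M^2-2m_K^2)\sqrt{\frac{k_K}{4\pi M^2}}.
\end{gather*}

\subsection{Quark content from the widths}

The bracket in Eq.\ (\ref{xpi}) equals $(1+t_\pi)n/v_u-(1-y_\pi)D_\pi$.
Together with Eq.\ (\ref{xa}), this determines $n$:
\begin{gather}
n=\alpha_\pi x_\pi+\alpha_ax_a,\label{n}\\
\alpha_\pi=\frac{v_u}{(1+t_\pi)N_\pi},\qquad
\alpha_a=\frac{v_u}{1+t_\pi}\sqrt{\frac{2\pi(Z_\pi^2-1)}{3k_a^3}}.\nonumber
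\end{gather}
Next, Eq.\ (\ref{mu}) shows that $w$ cancels in the difference
\begin{gather*}
\delta\mu_K^2-\delta\mu_\pi^2=u_S\,s/\sqrt2-u_N\,n/2,\\
u_S=h_2v_s-h_3v_u,\qquad u_N=h_2v_u-h_3(2v_u-v_s).
\end{gather*}
With $r=c_K/c_\pi$, Eqs.\ (\ref{xpi}) and (\ref{xK}) therefore give
$x_K/N_K-rx_\pi/N_\pi=\kappa_Ss-\kappa_Nn$, where
\[
\kappa_S=\frac{b_K+c_Ku_S}{\sqrt2}-\sqrt2e,\qquad
\kappa_N=rb_\pi-\frac{b_K}{2}+\frac{c_Ku_N}{2}-e .
\]
For $\kappa_S\neq0$, this determines $s$:
\begin{gather}
s=\beta_Kx_K-\beta_\pi x_\pi+\zeta n,\label{s}\\
\beta_K=\frac1{\kappa_SN_K},\qquad \beta_\pi=\frac r{\kappa_SN_\pi},\qquad
\zeta=\frac{\kappa_N}{\kappa_S}.\nonumber
\end{gather}
Equations (\ref{n}) and (\ref{s}) are our central result. They refer neither to
the form of $\mathcal V$ and $W$ nor to the other isoscalar states.

They define a $2\times3$ matrix $\mathcal T$ that maps $(x_\pi,x_K,x_a)$ to
$(n,s)$. Whatever the signs of the amplitudes,
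\begin{equation}
q\le\lambda\,(\Gamma_{\pi\pi}+\Gamma_{KK}+\Gamma_{a_1\pi})
\le\lambda\,\Gamma_{\rm tot},
\label{bound}
\end{equation}
where $\lambda$ is the larger eigenvalue of
\begin{gather}
\mathcal T\mathcal T^T=\begin{pmatrix}X&\zeta X-J\\
\zeta X-J&Y-2\zeta J+\zeta^2X\end{pmatrix},\label{TT}\\
X=\alpha_\pi^2+\alpha_a^2,\qquad Y=\beta_\pi^2+\beta_K^2,\qquad
J=\alpha_\pi\beta_\pi .\nonumber
\end{gather}

Inserting Eqs.\ (\ref{n}) and (\ref{s}) into Eq.\ (\ref{sum}) gives three sum
rules for the amplitudes. These are the \emph{only} constraints that the class
(\ref{L}) imposes on the three channels. To see this, take any $N+2$ masses
above threshold and any amplitudes obeying the sum rules. They fix $n_i$, $s_i$
and, through Eq.\ (\ref{xpi}), $w_i$. Complete the columns $(n_i)$ and $(s_i)$
to an orthogonal matrix $O$. We then need the mass matrix
$O^T\mathrm{diag}(M_i^2)O$ and the gradient $O^T(w_i)$ of $W$.

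The Jacobian of $I_1=\mathrm{Tr}(\Phi^\dagger\Phi)$ and
$I_2=\mathrm{Tr}[(\Phi^\dagger\Phi)^2]$ with respect to $(v_u,v_s)$ is
proportional to $v_uv_s(v_s^2-v_u^2)$, which is non-zero for the condensates
used below. Thus $I_1$, $I_2$ and the $G_k$ are local coordinates for the
isoscalar scalars. We add to $\mathcal V$ a quadratic form, and to $W$ a linear
form, in the deviations of these coordinates from their vacuum values. This
produces any desired mass matrix and gradient. The vacuum stays a local
minimum, and all other masses are unchanged. The same construction shows that
the first inequality in (\ref{bound}) is optimal: for $N\ge1$ and any $q\le1$,
we may choose $(x_\pi,x_K,x_a)$ along the leading singular vector of
$\mathcal T$.

\subsection{The global fit}

All numbers below are in powers of GeV unless stated otherwise. As in Ref.\
\cite{JGR}, we take the couplings from the global fit \cite{PKWGR}:
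\begin{gather*}
g_1=5.84,\quad \phi_N=0.1646,\quad \phi_S=0.1262,\\
W=0.413,\quad \delta_S=0.151,\quad h_2=9.88,\quad h_3=4.87 .
\end{gather*}
They give $v_K=0.17154$, $\mu_\pi^2=0.4809$, $\mu_K^2=0.6381$,
$m_{a_1}=1.185$, $y_\pi=0.3423$, $y_K=0.3887$, $c_K=0.4790$, $r=0.7005$,
$u_S=0.962$ and $u_N=0.892$.

As a check, set $w=\epsilon=0$ and use the fitted masses $m_\pi=0.141$ and
$m_K=0.4856$. For a pure $\sigma_N$ at $M=1.363$, Eqs.\ (\ref{xpi}) and
(\ref{xK}) give $\Gamma_{\pi\pi}=0.52$ and $\Gamma_{KK}=0.13$. For a pure
$\sigma_S$ at $M=1.532$ they give $\Gamma_{KK}=0.42$. These are the large-$N_c$
widths of Ref.\ \cite{PKWGR}.

In what follows we use $m_\pi=0.138$, $m_K=0.495$ and
$m_{K_0^\star}=1.425\pm0.050$ \cite{PDG}. With $y_0=0.998$, Eq.\ (\ref{eps})
gives $\epsilon=0.015\pm0.012$. The central values define our \emph{reference
point}.

To test stability, we keep $g_1$, $\phi_N$ and $\phi_S$ and let the other
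couplings range over the \emph{region}
\begin{gather}
0.46\le\mu_\pi^2\le0.50,\qquad 0.147\le\mu_K^2-\mu_\pi^2\le0.167,\nonumber\\
8.5\le h_2\le11.3,\qquad 3.8\le h_3\le5.1,\qquad |\epsilon|\le0.035 .
\label{region}
\end{gather}
This is a chosen tolerance, not a confidence region. It includes the value
$h_3=3.87$ listed in Ref.\ \cite{JGR}, and all values of $\epsilon$ that Eq.\
(\ref{eps}) allows for these couplings. The quantities $y_P$ and $c_P$ are
monotonic in $\mu_P^2$. The ratio $r$ increases with $\mu_\pi^2$ at fixed
$\mu_K^2-\mu_\pi^2$ and decreases with that difference. The endpoints therefore
give
\begin{gather*}
0.3323\le y_\pi\le0.3512,\quad 0.3768\le y_K\le0.3993,\quad
0.450\le c_K\le0.514,\\
0.676\le r\le0.725,\quad u_S\ge0.677,\quad 0.630\le u_N\le1.288,
\end{gather*}
as well as $Z_\pi^2\le3.01$ and $m_{a_1}\le1.1934$. Table \ref{T1} follows by
inserting the least favourable endpoint in each term.

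\begin{table}[ht]\centering\small
\begin{tabular}{|c|c|c|c|c|}\hline
&\multicolumn{2}{c|}{$f_0(1500)$}&\multicolumn{2}{c|}{$f_0(1710)$}\\
&Reference&Region&Reference&Region\\\hline
$M$&1.522&$[1.47,1.57]$&1.733&$[1.70,1.76]$\\\hline
$b_\pi$&2.130&$[2.06,2.19]$&2.118&$[2.05,2.18]$\\
$b_K$&3.048&$[2.92,3.19]$&2.834&$[2.74,2.93]$\\
$|e|$&0.031&$\le0.082$&0.022&$\le0.057$\\
$\kappa_S$&2.437&$\ge2.16$&2.298&$\ge2.07$\\
$\kappa_N$&0.151&$[-0.15,0.55]$&0.258&$[0,0.60]$\\
$N_\pi$&0.316&$\ge0.299$&0.387&$[0.375,0.396]$\\
$N_K$&0.257&$\ge0.236$&0.345&$\ge0.331$\\
$k_a$&0.273&$\ge0.216$&0.446&$\ge0.414$\\\hline
$\alpha_\pi$&0.516&$\le0.56$&0.423&$\le0.44$\\
$\alpha_a$&2.298&$\le3.37$&1.102&$\le1.27$\\
$\beta_\pi$&0.908&$\le1.13$&0.788&$\le0.94$\\
$\beta_K$&1.594&$\le1.97$&1.261&$\le1.46$\\
$\zeta$&0.062&$[-0.07,0.26]$&0.112&$[0,0.29]$\\\hline
\end{tabular}
\caption{Coefficients of Eqs.\ (\ref{n}) and (\ref{s}) at the reference point,
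and bounds valid throughout the region (\ref{region}) and the stated mass
windows. The reference masses are Breit--Wigner values \cite{PDG}.}
\label{T1}
\end{table}

\subsection{The resonance $f_0(1710)$}

The total width is $150^{+12}_{-10}$ MeV \cite{PDG}. We allow the three
channels to take the full 150 MeV. This is conservative, since the $\eta\eta$
channel alone accounts for $34\pm18$ MeV (as compiled in Ref.\ \cite{JGR}).

At the reference point, the matrix (\ref{TT}) has diagonal entries 1.394 and
2.155 and off-diagonal entry $-0.177$. Thus $\lambda=2.194$ and
\begin{equation}
\Gamma_{\rm tot}\ge q\times455\ \mathrm{MeV},\qquad q_{1710}\le0.33 .
\label{q1710}
\end{equation}

In the region we have $X\le1.81$, $Y\le3.02$ and $J\le0.414$. Furthermore,
\[
0\le\kappa_NX\le1.09<1.40\le\frac{2rv_u}{(1+t_\pi)N_\pi^2}=2\kappa_SJ ,
\]
so that $0\le\zeta X\le2J$. The off-diagonal entry of (\ref{TT}) is then at
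most $J$ in modulus, and the last entry is at most $Y$. Hence $\lambda$ cannot
exceed the larger eigenvalue of
$\left(\begin{smallmatrix}1.81&0.414\\0.414&3.02\end{smallmatrix}\right)$,
which is below 3.15. This gives $q_{1710}<0.48$ throughout the region.

The assignment of Ref.\ \cite{P2011} has $q=1$ and is therefore excluded for
these couplings. The state is predominantly a chiral singlet, whatever the
gluon condensate, the bare glueball mass and the couplings suppressed at large
$N_c$.

\subsection{The resonance $f_0(1500)$}

The total width is $108\pm33$ MeV. The $\pi\pi$, $K\bar K$ and $4\pi$ fractions
are $(34.5\pm2.2)\%$, $(8.5\pm1.0)\%$ and $(48.9\pm3.3)\%$ \cite{PDG}, and
$\Gamma_{a_1\pi}/\Gamma_{4\pi}=0.12\pm0.05$ \cite{Abele}. Raising each partial
width by one standard deviation and rounding up, we use
\[
\Gamma_{\pi\pi}\le50\ \mathrm{MeV},\qquad \Gamma_{KK}\le13\ \mathrm{MeV},
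\qquad \Gamma_{a_1\pi}\le10\ \mathrm{MeV}.
\]
Below, the first number refers to the reference point and the number in
brackets to the region. Table \ref{T1} gives
$\beta_K|x_K|+\beta_\pi|x_\pi|\le0.385$ [0.478]. There are two cases.

(i) Let $nx_\pi\ge0$. Equation (\ref{n}) gives $|n|\le0.346$ [0.463]. For
$\zeta\ge0$, the last two terms of Eq.\ (\ref{s}) have opposite signs, and the
bound on $\beta_\pi|x_\pi|$ exceeds that on $\zeta|n|$. A negative $\zeta$
occurs only in the region, where it adds at most $0.07|n|$. Thus $|s|\le0.385$
[0.511].

(ii) Let $nx_\pi<0$. Then $|n|\le\alpha_a|x_a|\le0.230$ [0.337], and Eq.\
(\ref{s}) gives $|s|\le0.400$ [0.566].

In either case,
\begin{equation}
q_{1500}\le0.27\ [0.48],\qquad s_{1500}^2\le0.16\ [0.33].
\label{q1500}
\end{equation}
This excludes the value $s^2=0.88$ of Ref.\ \cite{JGR}.

The $a_1\pi$ width is the least secure input, because $a_1$ is broad and the
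threshold is near. It is not needed for the potentials used in the eLSM so far.
For real $\Phi$ they have the form $\mathcal V=F(I_1,G)+\lambda_2I_2$, with
$\lambda_2=68.3$ and $C_1\equiv\partial F/\partial I_1=-0.918$ in the vacuum
\cite{PKWGR}. The kaon mass is then
\begin{equation}
m_K^2=Z_K^2\,[C_1+\lambda_2(\phi_N^2/2-\phi_N\phi_S/\sqrt2+\phi_S^2)
+\epsilon/2],
\label{mK}
\end{equation}
so that $\epsilon\simeq0.007$. For any $F$, the first two rows of the
eigenvalue equation read
\[
(M^2-m_N^2)\,\frac n{\phi_N}=\delta\Big(\frac{\partial F}{\partial I_1}\Big)
=(M^2-m_S^2)\,\frac s{\phi_S},
\]
where $m_N^2=C_1+\frac32\lambda_2\phi_N^2=1.86$ and
$m_S^2=C_1+3\lambda_2\phi_S^2+\epsilon=2.35$. For $1.49\le M\le1.57$, this
implies $|n|\le|s|/2$. Equation (\ref{s}) then gives $|s|\le0.478/0.87$. Hence
$q_{1500}\le0.38$ follows from the $\pi\pi$ and $K\bar K$ widths alone.

\subsection{Three-state mixing}

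By Eq.\ (\ref{sum}), the $\bar qq$ fractions of all eigenstates add up to 2.
However, we have shown that
\begin{equation}
q_{1500}+q_{1710}\le0.60\ [0.96].
\end{equation}
A single further state would need $q\ge1.40$ [1.04], which is impossible.
Therefore \emph{no model of the form (\ref{L}) with $N\le1$ and couplings in
the region (\ref{region}) contains both resonances}. This holds whatever the
properties of $f_0(1370)$.

Conversely, $N=2$ suffices. Choose any signs for the measured amplitudes, and
let $Q$ be the $2\times2$ matrix whose rows are the resulting $(n,s)$ of the
two resonances. Since $\mathrm{Tr}(Q^TQ)<1$, the matrix $(1-Q^TQ)^{1/2}$ is
real. Taking its rows as the $(n,s)$ of two further states, we satisfy Eq.\
(\ref{sum}). The construction of Sec.\ 3.2 then supplies $\mathcal V$ and $W$.

It remains to explain the good three-state fit reported in Ref.\ \cite{JGR}. We
refer to its arXiv version. The fitted parameters include $\Lambda=3.297$,
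$m_G=1.525$, $\lambda_1=6.25$ and $\epsilon=0.4212$. Inserted into Eqs.\
(12)--(17) of that paper, they give the squared-mass matrix
\[
\hat M^2=\begin{pmatrix}2.196&0.260&-0.118\\0.260&2.966&-0.091\\
-0.118&-0.091&2.344\end{pmatrix}
\]
in the basis $(\sigma_N,\sigma_S,G)$. Its Eq.\ (20) assigns the vector
$z_2=(0.30,0.94,-0.17)$ to $f_0(1500)$ and $z_3=(-0.27,0.26,0.93)$ to
$f_0(1710)$. Multiplication gives
\begin{align*}
\hat M^2z_2&=(0.92,\,2.88,\,-0.52)\simeq(1.750)^2z_2,\\
\hat M^2z_3&=(-0.64,\,0.62,\,2.19)\simeq(1.534)^2z_3 .
\end{align*}
These are the two fitted masses of Ref.\ \cite{JGR}, but in the opposite order.
With the published parameters, it is thus $f_0(1500)$ that is 86\% glueball and
$f_0(1710)$ that is 88\% $\bar ss$.

The relabelled solution escapes Eq.\ (\ref{q1710}) because its $\epsilon$
violates Eq.\ (\ref{eps}) for physical masses. The $E$ term was added at fixed
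$C_1$, $\lambda_2$ and $\phi_{N,S}$, but it also contributes to the kaon mass.
With $\epsilon=0.4212$, Eq.\ (\ref{mK}) gives $m_K\simeq0.88$ GeV. A different
potential cannot repair this. At the reference couplings and the physical kaon
mass, Eq.\ (\ref{eps}) requires $\epsilon<0.19$ even for a massless
$K_0^\star$.

\section{Summary and Outlook}

We have expressed the quark content of each isoscalar scalar of the eLSM
through three of its decay amplitudes, for an arbitrary potential and any
number of glueballs. Three sum rules are the only constraints on these
amplitudes. For the couplings of the global fit, $f_0(1710)$ is at most 33\%
$\bar qq$ and $f_0(1500)$ at most 27\% $\bar qq$. The mostly non-$\bar qq$
nature of $f_0(1710)$ in the model does not follow from the published fit
parameters, but it does follow from the total width of this resonance. The
mixing of two quarkonia with one glueball is excluded.

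These are statements about the Lagrangian (\ref{L}) at tree level, the
approximation used in Refs.\ \cite{P2011,PKWGR,JGR}, and not about QCD itself.
The numerical bounds also depend on the stated couplings and widths. For
example, at the reference point Eq.\ (\ref{q1710}) implies $q<1/2$ only if the
three partial widths add up to less than 227 MeV.

Quenched lattice QCD finds just one scalar glueball below 2 GeV \cite{MP}, so a
second singlet need not be the physical remedy. The alternatives are a second
chiral multiplet, sizeable meson loops, or derivative and symmetry-breaking
operators absent from Eq.\ (\ref{L}). Changing the potential of the three-state
model is not enough. On the experimental side, a measurement of
$f_0(1710)\to a_1(1260)\pi$ would, with the $\pi\pi$ and $K\bar K$ widths, fix
both quark components up to the relative signs of the amplitudes.

\end{document}
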